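\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[A short proof of the Dykema--Haagerup formula]{A short proof of the
Dykema--Haagerup moment formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\st}{^{\star}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
We give a short proof of the formula for the moments of $T^k(T\st)^k$, where
$T$ is the triangular operator, which was conjectured by Dykema and Haagerup
and first proved by \'Sniady. The proof consists of one identity for power
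series in two noncommuting letters, followed by taking a logarithm.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Overview}
The triangular operator $T$ of Dykema and Haagerup \cite{DH04a} describes large
upper triangular Gaussian matrices. Its moments satisfy
\begin{equation}
\label{eq:main}
\phi\big[\big(T^k(T\st)^k\big)^n\big]=\frac{n^{nk}}{(nk+1)!}
\qquad\text{for all } k,n\geq 1.
\end{equation}
This was conjectured in \cite{DH04a} and is the main theorem of \cite{Sni03}.
For each fixed $n$ it amounts to an identity between multinomial coefficients
\cite{DY03}; the first nontrivial one is
\begin{equation}
\label{eq:cauchy}
4^k=\sum_{p+q=k}\binom{2p}{p}\binom{2q}{q}.
\end{equation}

We prove \eqref{eq:main} directly from the definition of $T$. All its
operator--valued moments are collected in a single series $G$, and $G^{-1}$ is
perturbed by a linear term. The coefficients of the perturbed series satisfy a
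linear differential equation of the first order, and their boundary values can
be read off. Integrating this equation once gives a factorization of
$1-ze^s s^{-k}$. Formula \eqref{eq:main} is the coefficient of $z^ns$ in the
logarithm of that factorization.

Sect.~\ref{sec:free} recalls the definition of a generalized circular element.
Formula \eqref{eq:main} is proved in Sect.~\ref{sec:main}, apart from one short
calculation which is done in Sect.~\ref{sec:technical}.
Sect.~\ref{sec:formulas} contains consequences and is not needed for the proof.

\subsection{Triangular operator $T$---earlier work}
The case $k=1$ of \eqref{eq:main} was settled in \cite{DH04a}; see \cite{Len18}
for a proof by counting alternating trees. We know of three proofs for general
$k$.

The original one \cite{Sni03} expands every higher derivative of an
operator--valued moment as a sum over subwords and evaluates the constants in
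this expansion by a separate induction. Matching two such sums gives a
recursion in $n$. The recursion is solved by the volume of a polytope, which is
then computed with Raney's lemma. Aagaard and Haagerup \cite{AH04} obtain the
same recursion analytically, from the $R$--transform with amalgamation over
$2k\times 2k$ matrices of functions. The third proof is an algorithmic
bijection for ordered trees \cite{Sni06}, which Je\.z and \'Sniady \cite{JS07}
derive from the first proof.

The argument below needs no expansion of higher derivatives, no matrices, no
convergence estimates, and neither a cycle lemma nor Lagrange inversion. The
numbers $k$ and $n$ enter only in its last step.

Several ingredients are borrowed. Equation \eqref{eq:dyson} is the standard
equation for an operator--valued Gaussian element \cite{Spe98}, and its matrix
form is the starting point of \cite{AH04}. The closest earlier work is
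\cite{Sni03}, where differentiation in $x$, the reflection $x\mapsto 1-x$ and
evaluation at $x=1$ are all used. Our Propositions \ref{prop:symmetry} and
\ref{prop:boundary} correspond to Propositions 1 and 4 there. Our Theorem
\ref{theo:ode}, once expanded in powers of $t$, is what Theorems 2 and 3 there
give for Dyck words. Separating positive from nonpositive powers by a logarithm
is the classical Wiener--Hopf device of fluctuation theory
\cite{Spi56,Ges80}. Our contribution is the identity \eqref{eq:identity}, which
replaces the combinatorics of subwords, and the factorization
\eqref{eq:factorization}, which makes it unnecessary to solve the recursion. No
result of these papers is assumed.

\section{Operator--valued free probability}
\label{sec:free}

Let $\B\subseteq\A$ be unital $\star$--algebras and let $\E:\A\to\B$ be a
conditional expectation, that is, a unital $\B$--bimodule map. Let
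$\kappa:\A\times\A\to\B$ be a bilinear map such that
$\kappa(py_1q,y_2r)=p\,\kappa(y_1,qy_2)\,r$ for $p,q,r\in\B$.

For a noncrossing pair partition $\pi$ of $\{1,\dots,m\}$, the nested
evaluation $\kappa_\pi$ is defined recursively. It equals $1$ if $m=0$.
Otherwise $\pi$ consists of a line $\{1,j\}$ and of arbitrary noncrossing pair
partitions $\pi_1$ of $\{2,\dots,j-1\}$ and $\pi_2$ of $\{j+1,\dots,m\}$, and
$$\kappa_\pi(y_1,\dots,y_m)=
\kappa\big(y_1,\kappa_{\pi_1}(y_2,\dots,y_{j-1})\,y_j\big)\,
\kappa_{\pi_2}(y_{j+1},\dots,y_m).$$
An element $T\in\A$ is \emph{generalized circular} with variance $\kappa$ if
$$\E(y_1\cdots y_m)=\sum_\pi\kappa_\pi(y_1,\dots,y_m)$$
whenever each $y_i$ belongs to $\B T$ or to $\B T\st$. The sum runs over all
noncrossing pair partitions, so it is empty for odd $m$. Summing over $\pi_1$
and $\pi_2$ first, we get for $m\geq1$
\begin{equation}
\label{eq:firstline}
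\E(y_1\cdots y_m)=\sum_{j=2}^m
\kappa\big(y_1,\E(y_2\cdots y_{j-1})\,y_j\big)\,\E(y_{j+1}\cdots y_m).
\end{equation}

\section{The main result}
\label{sec:main}

\subsection{Triangular operator $T$}
We use the same definition as \cite{Sni03}. Take $\B=\C[x]$ and let $T$ be the
generalized circular element whose variance is given, for $p\in\B$, by
\begin{equation}
\label{eq:variance}
\begin{gathered}
\kappa(T,pT\st)=\int_x^1p(y)\dd y,\qquad
\kappa(T\st,pT)=\int_0^xp(y)\dd y,\\
\kappa(T,pT)=\kappa(T\st,pT\st)=0.
\end{gathered}
\end{equation}
The state $\phi$ is $\phi(\,\cdot\,)=\int_0^1\E(\,\cdot\,)\dd x$. For the
agreement with the random matrix definition, see the appendix of \cite{DH04b}.

\subsection{Two generating series}
We work with formal series $X=\sum_w X_w\,w$, where $w$ runs over the words in
two noncommuting letters $a,b$. The coefficients $X_w\in\C[x,t]$ commute with
the letters. Derivatives, integrals and values such as $X_w(1)$ always refer to
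the variable $x$ and are taken coefficientwise. Every series with constant term
$1$ has a two--sided inverse.

Let $G_w\in\C[x]$ be the expectation $\E$ of the product obtained from $w$ by
substituting $T$ for $a$ and $T\st$ for $b$. Equations \eqref{eq:firstline} and
\eqref{eq:variance} say that $G=\sum_wG_w\,w$ satisfies
\begin{equation}
\label{eq:dyson}
G=1+a\Big(\int_x^1G\Big)b\,G+b\Big(\int_0^xG\Big)a\,G.
\end{equation}
This determines $G_w$ by induction on the length of $w$. The same induction
shows that $G_w=0$ unless $w$ is \emph{balanced}, that is, contains equally
many $a$'s and $b$'s. We put
\begin{equation}
\label{eq:HN}
H=G^{-1}=1-a\Big(\int_x^1G\Big)b-b\Big(\int_0^xG\Big)a,
\qquad N=(H-ta-tb)^{-1}.
\end{equation}

Write $\overline w$ for the word $w$ with $a$ and $b$ interchanged.

\begin{proposition}
\label{prop:symmetry}
For every word $w$ we have $N_{\overline w}(x)=N_w(1-x)$.
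\end{proposition}

\begin{proof}
The automorphism $a\leftrightarrow b$, $x\mapsto1-x$ interchanges the operators
$\int_x^1$ and $\int_0^x$, so it preserves equation \eqref{eq:dyson}. Hence it
fixes the unique solution $G$, and therefore also $H$ and $N$.
\end{proof}

\begin{proposition}
\label{prop:boundary}
For every word $w$ we have $N_{aw}(1)=N_{wb}(1)=tN_w(1)$.
\end{proposition}

\begin{proof}
At $x=1$ the first integral in \eqref{eq:HN} vanishes. Thus $N(1)=(1-K)^{-1}$
with $K=ta+tb+b\big(\int_0^1G\big)a$. The only term of $K$ which begins with
$a$ is $ta$, and the only one which ends with $b$ is $tb$. Now take the
coefficient of $aw$ in $N(1)=1+KN(1)$ and that of $wb$ in $N(1)=1+N(1)K$.
\end{proof}

\subsection{Proof of the moment formula}
A \emph{Dyck word} is a balanced word in which no prefix has more $b$'s than
$a$'s. The key step is the following theorem, proved in
Sect.~\ref{sec:technical}.

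\begin{theorem}
\label{theo:ode}
For every Dyck word $w$,
\begin{equation}
\label{eq:ode}
N_w+t^2N_w'=G_w.
\end{equation}
Equivalently, $N_w=G_w-t^2G_w'+t^4G_w''-\cdots$, so $N_w$ is a polynomial in
$x$ and $t^2$.
\end{theorem}

\begin{example}
From \eqref{eq:dyson} we get $G_{ab}=1-x$, $G_{ba}=x$ and
$G_{abab}=\frac12(1-x)(3-x)$. The expansion $N=G+tG(a+b)G+\cdots$ gives
$$N_{abab}=G_{abab}+t^2(2G_{ab}+G_{ba})+t^4=G_{abab}+t^2(2-x)+t^4,$$
in agreement with the theorem.
\end{example}

\begin{theorem}[\'Sniady]
\label{theo:main}
For all integers $k,n\geq1$,
$$\phi\big[\big(T^k(T\st)^k\big)^n\big]=\frac{n^{nk}}{(nk+1)!}.$$
\end{theorem}

\begin{proof}
Fix $k$ and consider the Dyck words $w_n=(a^kb^k)^n$. Put $g_n=G_{w_n}$ and
$F_n=N_{w_n}$, so that $F_0=1$ and the required moment is $\int_0^1g_n\dd x$.
We write $t^2=s^{-1}$; then $F_n\in\C[x,s^{-1}]$ by Theorem \ref{theo:ode}. We
compute with formal Laurent series in $s$ which have finitely many negative
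powers.

Let $n\geq1$. Since $w_n=a^k\,\overline{w_{n-1}}\,b^k$, Proposition
\ref{prop:boundary} (used $2k$ times) and Proposition \ref{prop:symmetry} give
$$F_n(1)=s^{-k}F_{n-1}(0).$$
Equation \eqref{eq:ode} reads $(e^{sx}F_n)'=se^{sx}g_n$. Integrating it over
$[0,1]$, we obtain
$$e^ss^{-k}F_{n-1}(0)-F_n(0)=s\int_0^1e^{sx}g_n(x)\dd x.$$
In terms of the formal power series
$$P=\sum_{n\geq0}z^nF_n(0),\qquad
Q=\sum_{n\geq1}z^n\int_0^1e^{sx}g_n(x)\dd x,$$
this becomes
\begin{equation}
\label{eq:factorization}
\big(1-ze^ss^{-k}\big)\,P=1-sQ.
\end{equation}
As power series in $z$, both factors on the left and the right--hand side have
constant term $1$. We may therefore take logarithms:
$$\sum_{n\geq1}\frac{z^n}{n}\,\frac{e^{ns}}{s^{nk}}-\log P
=sQ+\frac{s^2Q^2}{2}+\frac{s^3Q^3}{3}+\cdots.$$
The series $P$ contains no positive powers of $s$, so neither does $\log P$.
The series $Q$ contains no negative powers of $s$, so on the right only $sQ$
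contributes to the coefficient of $s^1$. Comparing the coefficients of $z^ns$
gives
$$\frac1n\cdot\frac{n^{nk+1}}{(nk+1)!}=\int_0^1g_n(x)\dd x,$$
as required.
\end{proof}

\section{Formulas which follow from the proof}
\label{sec:formulas}

The recursion for the operator--valued moments \cite[Theorem 5]{Sni03}, which
was used in \cite{DH04b} to construct hyperinvariant subspaces of $T$, is the
case $v=(a^kb^k)^{n-1}$ of the next statement.

\begin{corollary}
Suppose that $v$ and $w=a^k\,\overline v\,b^k$ are both Dyck words. Then
$$G_w^{(m)}(1)=0\quad\text{for }0\leq m<k,\qquad
G_w^{(k)}(x)=(-1)^kG_v(x-1).$$
\end{corollary}

\begin{proof}
Propositions \ref{prop:symmetry} and \ref{prop:boundary} give
$N_w(1)=t^{2k}N_v(0)$. Expand both sides by Theorem \ref{theo:ode} and compare
powers of $t$. This yields the first claim, and also
$G_w^{(k+m)}(1)=(-1)^kG_v^{(m)}(0)$ for all $m\geq0$. The second claim follows
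by Taylor's formula.
\end{proof}

We also recall how multinomial coefficients arise \cite{DH04a,DY03,Sni03}. Let
$\pi$ be a noncrossing pair partition of the letters of $(a^kb^k)^n$ in which
every line joins an $a$ with a $b$. By \eqref{eq:variance}, its contribution to
\eqref{eq:main} is an iterated integral with one variable for each line, and
with the outermost variable $x$. The variable of a line is compared with that
of the nearest enclosing line, or with $x$ if there is none. It must be the
larger of the two if the line opens with $a$, and the smaller otherwise. These
inequalities form an oriented tree with $nk+1$ vertices. The integral is the
number of linear orders compatible with the tree, divided by $(nk+1)!$. Thus
Theorem \ref{theo:main} says that these numbers of orders add up to $n^{nk}$.

\begin{example}
For $n=2$ there is one tree for each decomposition $k=p+q$. It has a central
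vertex with two chains of length $p$ below it and two chains of length $q$
above it. It admits $\binom{2p}{p}\binom{2q}{q}$ orders, and we recover
\eqref{eq:cauchy}.
\end{example}

\section{Technical results}
\label{sec:technical}

It remains to prove Theorem \ref{theo:ode}. It is a single coefficient of the
following identity.

\begin{lemma}
\label{lem:identity}
The series $G$ and $N$ satisfy
\begin{equation}
\label{eq:identity}
N+t^2N'=G+tNaG+tGbN.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:HN} we have $(N^{-1})'=H'=aGb-bGa$, and hence
$$N'=NbGaN-NaGbN.$$
The definition of $N$ gives $1+tNa=N(H-tb)$ and $1+tbN=(H-ta)N$. Since
$HG=GH=1$, it follows that
\begin{align*}
(1+tNa)\,G\,(1+tbN)&=N(H-tb)\,G\,(H-ta)N\\
&=N(H-ta-tb+t^2bGa)N\\
&=N+t^2NbGaN.
\end{align*}
Subtracting $t^2NaGbN$ from both sides gives \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ode}]
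Only balanced words occur in $G$. Hence every word occurring in $GbN$ has a
prefix with more $b$'s than $a$'s, and every word occurring in $NaG$ has a
suffix with more $a$'s than $b$'s. A Dyck word $w$ has neither, so the
coefficient of $w$ in \eqref{eq:identity} is \eqref{eq:ode}. The second form of
the statement follows because, on polynomials, $1+t^2\frac{d}{dx}$ has the
inverse $\sum_{m\geq0}(-t^2)^m\frac{d^m}{dx^m}$.
\end{proof}

\begin{thebibliography}{DH04b}

\bibitem[AH04]{AH04}
Lars Aagaard and Uffe Haagerup.
\newblock Moment formulas for the quasi-nilpotent DT-operator.
\newblock {\em Internat. J. Math.}, 15:581--628, 2004. arXiv:math/0406170.

\bibitem[DH04a]{DH04a}
Ken Dykema and Uffe Haagerup.
\newblock DT-operators and decomposability of Voiculescu's circular operator.
\newblock {\em Amer. J. Math.}, 126:121--189, 2004.

\bibitem[DH04b]{DH04b}
Ken Dykema and Uffe Haagerup.
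\newblock Invariant subspaces of the quasinilpotent DT-operator.
\newblock {\em J. Funct. Anal.}, 209:332--366, 2004. arXiv:math/0301112.

\bibitem[DY03]{DY03}
Ken Dykema and Catherine Yan.
\newblock Generating functions for moments of the quasi-nilpotent DT-operator.
\newblock {\em Adv. in Appl. Math.}, 30:545--561, 2003. arXiv:math/0205089.

\bibitem[Ges80]{Ges80}
Ira M. Gessel.
\newblock A factorization for formal Laurent series and lattice path
enumeration.
\newblock {\em J. Combin. Theory Ser. A}, 28:321--337, 1980.

\bibitem[J\'S07]{JS07}
Artur Je\.z and Piotr \'Sniady.
\newblock Generalized Cauchy identities, trees and multidimensional Brownian
motions. Part II: Combinatorial differential calculus.
\newblock arXiv:0708.3441, 2007.

\bibitem[Len18]{Len18}
Romuald Lenczewski.
\newblock Random matrices, continuous circular systems and the triangular
operator.
\newblock arXiv:1804.02065, 2018.

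\bibitem[\'Sni03]{Sni03}
Piotr \'Sniady.
\newblock Multinomial identities arising from free probability theory.
\newblock {\em J. Combin. Theory Ser. A}, 101:1--19, 2003. arXiv:math/0202077.

\bibitem[\'Sni06]{Sni06}
Piotr \'Sniady.
\newblock Generalized Cauchy identities, trees and multidimensional Brownian
motions. Part I: bijective proof of generalized Cauchy identities.
\newblock {\em Electron. J. Combin.}, 13, 2006. arXiv:math/0412043.

\bibitem[Spe98]{Spe98}
Roland Speicher.
\newblock Combinatorial theory of the free product with amalgamation and
operator-valued free probability theory.
\newblock {\em Mem. Amer. Math. Soc.}, 132(627), 1998.

\bibitem[Spi56]{Spi56}
Frank Spitzer.
\newblock A combinatorial lemma and its application to probability theory.
\newblock {\em Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\end{thebibliography}

\end{document}
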